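\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Sharp thresholds for random multiplicative functions\\ with polynomial phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Steinhaus random multiplicative function $f$ and a real polynomial $g$ of degree at most $d$, we study
\[
S_N=\frac1{\sqrt N}\sum_{n\le N}f(n)e(g(n))
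\]
in terms of a conductor $Q$ measuring how well $g$ is approximated by rational polynomials. For each integer $s\ge2$, the $2s$-th moment is asymptotically Gaussian once $Q\ge(\log N)^{\theta+\eps}$, where $\theta=\max\{s-1,d(s-1)^2/s\}$. This exponent is best possible, and the result sharpens the moment dichotomy of X.~Wang. We also show that $S_N$ can be normalised to have a Gaussian limit if and only if $Q\to\infty$, and we find the normalisation. Thus a central limit theorem holds for every polynomial with an irrational non-constant coefficient, and we obtain the exact Diophantine condition under which $S_N$ itself tends to the standard complex Gaussian.
\end{abstract}

\section{Introduction}

Choose independent random variables $f(p)$, one for each prime and each uniform on the unit circle, and extend $f$ completely multiplicatively. This is a Steinhaus random multiplicative function. Given a real polynomial $g(n)=\sum_{j=0}^d\beta_jn^j$, put $e(x)=\exp(2\pi ix)$ and
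\[
S_N=\frac1{\sqrt N}\sum_{n\le N}f(n)e(g(n)).
\]
We ask how far $g$ must be from the rational polynomials for $S_N$ to resemble a standard complex Gaussian $\mathcal Z$, whose moments are $\E|\mathcal Z|^{2s}=s!$. The distance is measured by one number, built from the smoothness norm of \cite{GT,Wang}.

\begin{definition}[Conductor]
With $\|g\|_{C^\infty[N]}=\max_{1\le j\le d}N^j\|\beta_j\|_{\mathbb R/\mathbb Z}$, set
\[
Q=Q_N(g)=\min_{q\in\mathbb N}\bigl(q+\|qg\|_{C^\infty[N]}\bigr).
\]
\end{definition}

In this language, the moment dichotomy of Wang reads as follows.

\begin{thmA}[{\cite[Theorem 2]{Wang}}]
For integers $d\ge1$ and $s\ge2$ there is $c_0(d,s)>0$ such that, if $N$ is large in terms of $d,s$ and $N^{-c_0}<\delta<1/8$, then
\[
\bigl|\E|S_N|^{2s}-s!\bigr|\ll_{d,s}\delta(\log N)^{O(s^2)}
\qquad\text{or}\qquad Q\ll_d\delta^{-O_d(1)}.
\]
\end{thmA}

So the moment is Gaussian when $Q$ exceeds $(\log N)^{O_d(s^2)}$. Our first result identifies the correct power. Write
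\[
\kappa=\min\Bigl\{s-1,\frac sd\Bigr\},\qquad
\theta=\frac{(s-1)^2}{\kappa}=\max\Bigl\{s-1,\frac{d(s-1)^2}s\Bigr\}.
\]

\begin{theorem}[Sharp moment dichotomy]\label{thm:main}
Let $d\ge1$ and $s\ge2$ be integers. There are $C_d>0$ and $c_0(d,s)>0$ with the following property. For $\eps>0$, $N\ge3$, $N^{-c_0}<\delta<1$ and any $g$ of degree at most $d$, at least one of these holds:
\begin{enumerate}
\item $\bigl|\E|S_N|^{2s}-s!\bigr|\ll_{d,s,\eps}\delta$.
\item $Q\le\delta^{-C_d}(\log N)^{\theta+\eps}$.
\end{enumerate}
For no pair $(d,s)$ can $\theta$ be replaced by a smaller number.
\end{theorem}

The last assertion follows from the next result, which describes the moments below the threshold.

\begin{theorem}[Size of the moments]\label{thm:size}
With $d,s,\eps,N,g$ as above,
\[
(\log N)^{(s-1)^2-\eps}Q^{1-s}\ll\E|S_N|^{2s}\ll1+(\log N)^{(s-1)^2+\eps}Q^{-\kappa}.
\]
If $N$ is large and $g(n)=\tau(n/N)^d$ with $1\le\tau\le(\log N)^\theta$, then $Q=\tau+1$ and
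\[
\E|S_N|^{2s}\gg(\log N)^{(s-1)^2-\eps}Q^{-\kappa}.
\]
\end{theorem}

For $d=1$, and for $d=s=2$, this determines the moment of every phase up to a factor $(\log N)^{o(1)}$. The order of magnitude $(\log N)^{(s-1)^2}$ for $g=0$ is known from \cite{HNR,HL,H2}.

We turn to the distribution. For $g(n)=\beta n$, Soundararajan and Xu \cite[Theorem 1.6]{SX} proved that $S_N\to\mathcal Z$ in law if $\|q\beta\|_{\mathbb R/\mathbb Z}\gg\exp(-q^{1/50})$. Schlitt \cite{Sch} treated periodic weights under a similar hypothesis. Wang \cite[Corollary 3]{Wang} treated all degrees, assuming $\max_j\|q\beta_j\|_{\mathbb R/\mathbb Z}\gg_\eps\exp(-q^\eps)$ for every $\eps>0$. In the other direction, $S_N\to0$ for $g=0$ by Harper \cite{H1}, and Gorodetsky and Wong \cite{GW} found the non-Gaussian limit of $(\log\log N)^{1/4}S_N$ in that case. The following theorem covers all polynomials, uniformly.

\begin{theorem}[Central limit theorem]\label{thm:clt}
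Let $N$ run through an infinite set of integers, and let $g=g_N$ have degree at most $d$.
\begin{enumerate}
\item If $Q\to\infty$, then $S_N/\sigma_N\to\mathcal Z$ in law, where
\[
\sigma_N^2=\erf\Bigl(\frac{\log Q}{2\sqrt{\log\log N}}\Bigr),\qquad
\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du.
\]
Moreover $\E|S_N|^{2s}\sim\Gamma(1+s)\sigma_N^{2s}$ for each fixed $0<s<1$.
\item If $Q$ is bounded, then $(\log\log N)^{1/4}S_N$ is tight, and there are no numbers $\sigma_N>0$ for which $S_N/\sigma_N\to\mathcal Z$ in law.
\end{enumerate}
\end{theorem}

\begin{coro}[Fixed polynomials]\label{cor}
Fix $g$, and write $\|q\beta\|=\max_{1\le j\le d}\|q\beta_j\|_{\mathbb R/\mathbb Z}$.
\begin{enumerate}
\item Some normalisation $S_N/\sigma_N$ tends to $\mathcal Z$ in law if and only if one of $\beta_1,\dots,\beta_d$ is irrational.
\item $S_N\to\mathcal Z$ in law if and only if, for every $\eps>0$, we have $\|q\beta\|\ge\exp(-q^{\eps\log q})$ for all large $q$.
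\item $\E|S_N|^{2s}\to s!$ for all integers $s\ge2$ if and only if, for every $\eps>0$, we have $\|q\beta\|\ge\exp(-q^{\eps})$ for all large $q$.
\end{enumerate}
\end{coro}

Thus Wang's hypothesis is exactly the limit of the method of moments, while the central limit theorem holds beyond it. Parts (1) and (2) appear to be new already for linear phases. We do not remove the $\eps$ in Theorem~\ref{thm:main}, and we do not identify the limit law when $Q$ is bounded.

The closest precedent for Theorem~\ref{thm:clt} is the theorem of Harper, Soundararajan and Xu \cite{HSX} on short intervals $[x,x+y]$, where the same variance appears with $x/y$ in place of $Q$. The scale $\sqrt{\log\log x}$ of that transition had been found by Caich \cite{Cai}. From \cite{H1,HSX} we take the plan of conditioning on the smaller primes, writing the conditional variance as an integral of Euler products, and imposing two barriers. We implement it with a version of the derivative martingale of branching random walks (see \cite{AS}). Our conditional moment calculation combines the matrix parameterisation of \cite{BNR,Wang} with the contraction argument behind fourth moment theorems \cite{dJ}. The lower bounds for moments follow an idea of \cite{H2}. Theorem A is used when $Q$ exceeds a large power of $\log N$.

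\subsection{Notation}
Throughout, $N$ is large and $\ell=\log\log N$. Implied constants may depend on $d,s,\eps$, on the exponent $A$ below, and on the order of a moment. The letter $c$ denotes a positive constant depending only on $d$, not always the same. We write $\|X\|_k=(\E|X|^k)^{1/k}$, and $\F_z$ is the $\sigma$-algebra generated by the $f(p)$ with $p\le z$. An integer is $z$-smooth if all its prime factors are at most $z$, and $z$-rough if all exceed $z$. A random variable is \emph{negligible} if each of its norms $\|\cdot\|_k$ is smaller than every fixed power of $1/\log N$.

\section{Setup and reduction to the major arcs}

\subsection{Minor arcs}
Put $\Delta=(\log N)^{\theta+\eps}/Q$. The dichotomy in Theorem~\ref{thm:main} follows, with $C_d=1/c$, from
\begin{equation}\label{goal}
\E|S_N|^{2s}=s!+O(\Delta^c+N^{-c_0})\qquad(\Delta\le1).
\end{equation}
Apply Theorem A with $\delta=\max\{Q^{-c},N^{-c_0/2}\}$, where $c$ is so small that its second alternative is impossible for large $Q$. After decreasing $c$ and $c_0$, we find $A=A(d,s)\ge\theta+1$ such that
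\begin{equation}\label{minor}
\E|S_N|^{2s}=s!+O(Q^{-c}+N^{-c_0})\qquad\text{if }Q\ge(\log N)^A.
\end{equation}
Since $\E|S_N|^{2s}\ge1$, this proves \eqref{goal} and Theorem~\ref{thm:size} in that range. Until the end of Section~\ref{sec:euler} we assume that $Q\le(\log N)^A$, for an arbitrary fixed $A$.

\subsection{Major arcs}
We may take $\beta_0=0$. Let $q$ attain the minimum defining $Q$, and let $h_j$ be the nearest integer to $q\beta_j$. Minimality gives $\gcd(h_1,\dots,h_d,q)=1$. With $h(x)=\sum_jh_jx^j$ we have
\[
g(n)=h(n)/q+\phi(n/N),\qquad Q=qT,
\]
where $\phi$ is a real polynomial and $T-1$ is the largest absolute value of its coefficients. Let $W(x)=\one_{(0,1]}(x)e(\phi(x))$. For $r\mid q^\infty$ and a character $\chi$ modulo $q$, define
\[
\widehat W(t)=\int_0^1W(x)x^{-1/2-it}dx,\qquad
\hat h_r(\chi)=\avg_{x\in(\mathbb Z/q)^\times}\bar\chi(x)e(h(rx)/q).
\]
Set
\[
U=e^{\ell^2},\qquad y=N^{1/\ell^2}.
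\]
Let $\Xi$ be the set of pairs $\xi=(\chi,t)$ with $|t|\le U$, equipped with counting measure times $dt/2\pi$. Write $\xi(n)=\chi(n)n^{it}$. For $\max\{q,10\}\le z\le y$ put
\begin{gather*}
B(\xi)=\widehat W(t)\sum_{r\mid q^\infty}\frac{f(r)\hat h_r(\chi)}{r^{1/2-it}},\qquad
F_z(\xi)=\prod_{p\le z}\Bigl(1-\frac{f(p)\xi(p)}{\sqrt p}\Bigr)^{-1},\\
H_z=|BF_z|^2\prod_{p\le z}\Bigl(1-\frac1p\Bigr),\qquad
V_z=\int_\Xi H_z,\qquad \Lambda_z=\frac{\sup_\Xi H_z}{\log z}.
\end{gather*}
The mean
\[
\mu(\xi)=\E H_z(\xi)=|\widehat W(t)|^2\frac{\varphi(q)}q\sum_{r\mid q^\infty}\frac{|\hat h_r(\chi)|^2}r
\]
does not depend on $z$. By Plancherel's theorem it has total mass $1$ when $t$ runs over $\mathbb R$. The first derivative test gives $\widehat W(t)\ll1/|t|$ once $|t|/T$ is large. Regarding $\mu$ also as a measure, we deduce
\begin{equation}\label{tail}
\mu(|t|>\lambda T)\ll1/\lambda\qquad(\lambda\ge1).
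\end{equation}

We need a standard inequality of Bonami type.

\begin{lemma}[Hypercontractivity]\label{hyp}
Let $k\ge2$, and let $\varpi$ be the multiplicative function with $\varpi(p^n)=4(k-1)n^2$. If $X=\sum\gamma_{a,b}f(a)\overline{f(b)}$, summed over coprime $z$-smooth $a,b$, then
\[
\|X\|_k^2\le\sum\varpi(ab)|\gamma_{a,b}|^2.
\]
In particular, if $\gamma_{a,b}\ll(ab)^{-1/2}$, then $\|X\|_k\ll\|X\|_2^{1/2}(\log z)^{O_k(1)}$.
\end{lemma}
\begin{proof}
For one prime, write $X=\gamma_0+Y$ with $Y=\sum_{n\ne0}\gamma_nf(p)^n$. The function $u\mapsto\|\gamma_0+uY\|_k^2$ has derivative $0$ at $0$ and second derivative at most $2(k-1)\|Y\|_k^2$. Also $\|Y\|_\infty^2\le4\sum n^2|\gamma_n|^2$. This proves the first bound for one prime. The general case follows by induction, using Minkowski's inequality in $L^{k/2}$. The second bound follows by Cauchy--Schwarz.
\end{proof}

\subsection{Proof strategy}
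Given $\F_y$, the variance of $S_N$ is essentially $V_y$. In Section~\ref{sec:large} we show that $S_N$ is conditionally Gaussian, with an error governed by $\Lambda_y$. It remains to follow the martingale $V_z$ as $z$ increases. It stays close to $1$ while $\log z$ is a small power of $Q$ (Section~\ref{sec:mellin}), and its later increments are governed by $\Lambda_z$ (Section~\ref{sec:euler}).

The density $\mu$ is spread over a set of measure about $Q$, but it is not flat, because the phase may have degenerate stationary points. Its peaks determine the exponent $\theta$. They carry little mass, so they do not affect the limit law.

\section{Estimates on the Mellin coefficients}\label{sec:mellin}

We use three classical bounds. Let $P\in\mathbb Z[x]$ have degree at most $d$. If its non-constant coefficients have no common factor with $n$, then
\begin{equation}\label{hua}
\avg_{x\bmod n}e(P(x)/n)\ll n^{-1/d}
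\end{equation}
by Hua's estimate in the form of \cite{Ste}. If in addition $n$ is a prime $p$, then $\sum_x\chi(x)e(P(x)/p)\ll\sqrt p$ by Weil's bound. Finally, if the coefficients of $P$ have no common factor with $n$, then $P$ has $O(n^{1-1/d})$ roots modulo $n$ \cite{Kon}. Put $D=d!$.

Both $|B|$ and $|\partial_tB|$ are at most
\[
B^*(\xi)=\bigl(|\widehat W(t)|+|\widehat W'(t)|\bigr)\sum_{r\mid q^\infty}\frac{(1+\log r)|\hat h_r(\chi)|}{\sqrt r}.
\]

\begin{lemma}[Mellin coefficients]\label{mellin}
If $s\ge2$, or if $s=s_1:=1+1/(6d)$, in which case $\kappa=s-1$, then
\[
\sum_\chi\int_{\mathbb R}B^*(\chi,t)^{2s}dt\ll Q^{-\kappa+\eps}.
\]
\end{lemma}
\begin{proof}
\step{Step 1 (the real place).} Let $\psi(x)=x\phi'(x)$. Split $(1/T,1]$ into $O(\log^2(2T))$ intervals $E$, on each of which $x\asymp X$ and $1+|\psi'(x)|\asymp\lambda$ for some $X,\lambda$. Since $\psi'$ has degree less than $d$, we have $\lambda\gg T|E|^{d-1}$.

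Let $\widehat W_E$ be the transform of $W\one_E$. Trivially $|\widehat W_E|^2\ll|E|$. In the variable $\log x$, the phase has second derivative $2\pi x\psi'(x)$ and the amplitude is $x^{1/2}$. Hence van der Corput's lemma gives $|\widehat W_E|^2\ll1/\lambda$. By Plancherel's theorem,
\[
\int|\widehat W_E|^{2s}\ll|E|\min\Bigl\{|E|,\frac1{T|E|^{d-1}}\Bigr\}^{s-1}\ll T^{-s/d}+T^{1-s}.
\]
The interval $(0,1/T]$ contributes $O(T^{-s})$. For $\widehat W'$, the extra weight $\log x$ costs only powers of $\log(2T)$. Therefore $\int(|\widehat W|+|\widehat W'|)^{2s}\ll T^{-\kappa+\eps}$.

In the next two steps we show that, for $q=p^m$,
\begin{equation}\label{local}
\sum_\chi|\hat h_1(\chi)|^{2s}\ll(m+1)^{2s}p^{-m\kappa}.
\end{equation}

\step{Step 2 (prime powers, $s\ge2$).} The function $|\hat h_1|^2$ is the Fourier transform on $(\mathbb Z/q)^\times$ of
\[
\rho(u)=\avg_{x\in(\mathbb Z/q)^\times}e\bigl((h(ux)-h(x))/q\bigr).
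\]
If $\gcd(u^D-1,q)=p^k$, the polynomial in this sum has denominator at least $p^{m-k}$. Applying \eqref{hua} to it, and to the same polynomial evaluated at $px$, gives $\rho(u)\ll p^{(k-m)/d}$. Such $u$ have density $O(p^{-k})$. With $s'=s/(s-1)$ we obtain $\avg|\rho|^{s'}\ll(m+1)p^{-m\min\{1,s'/d\}}$, and the Hausdorff--Young inequality gives \eqref{local}.

\step{Step 3 (prime powers, $s=s_1$).} Now let $\psi(x)=xh'(x)$. For $0\le v\le m$, let $E_v$ be the set of units with $\gcd(\psi'(x),q)=p^v$, and let $b_v(\chi)$ be the contribution of $E_v$ to $\hat h_1(\chi)$. The power of $p$ dividing all coefficients of $\psi'$ is at most $d^2$. So $E_v$ has density $O(p^{-v/d})$, and $\sum_\chi|b_v(\chi)|^2\ll p^{-v/d}$. We claim that
\begin{equation}\label{stat}
b_v(\chi)\ll p^{3v-m/2}.
\end{equation}
This gives $\sum_\chi|b_v|^{2s}\ll p^{(6v-m)(s-1)-v/d}=p^{-m\kappa}$, and hence \eqref{local}.

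The claim is trivial if $m\le6v$. If $m=1$ and $v=0$, it is Weil's bound with at most $d$ terms removed. Otherwise $m\ge2v+2$, and $E_v$ is a union of classes $\mathcal C$ modulo $p^{v+1}$. The mean $M_{\mathcal C}$ of $\bar\chi(x)e(h(x)/q)$ over $\mathcal C$ satisfies
\[
|M_{\mathcal C}|^2\le\avg_{u\equiv1\ (p^{v+1})}\Bigl|\avg_{x\in\mathcal C}e\bigl((h(ux)-h(x))/q\bigr)\Bigr|.
\]
Write $u=1+p^ju'$ with $p\nmid u'$. The polynomial $P(x)=(h(ux)-h(x))/p^j$ is congruent to $u'\psi(x)$ modulo $p^j$, so $p^v\,\|\,P'(x)$ on $\mathcal C$. If $m-j\ge2v+2$, shifting $x$ by multiples of $p^{m-j-v-1}$ shows that the inner mean vanishes. Hence $|M_{\mathcal C}|^2\le p^{3v+2-m}$, which proves \eqref{stat} for $v\ge1$.

For $v=0$, multiplying $x$ by units congruent to $1$ modulo $p^{m-1}$ shows that $M_{\mathcal C}=0$ unless $\psi(\mathcal C)$ is one particular class modulo $p$, determined by $\chi$. At most $d$ classes $\mathcal C\subset E_0$ qualify, and each has density $1/(p-1)$. This proves \eqref{stat}.

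\step{Step 4 (general modulus).} In lowest terms, $h(rx)/q$ has denominator at least $q/r^d$. By \eqref{local} and the Chinese remainder theorem,
\[
\sum_\chi|\hat h_r(\chi)|^{2s}\ll(r^d/q)^{\kappa-\eps}
\]
for small $\eps$. Now sum over $r$ by Minkowski's inequality, using $d\kappa\le s$ and the bound $\sum_{r\mid q^\infty}r^{-\eta}\ll_\eta q^\eta$ for $\eta>0$. Together with Step 1, this proves the lemma.
\end{proof}

\begin{lemma}[Conditional variance]\label{small}
The difference $\E[|S_N|^2\mid\F_y]-V_y$ is negligible. Moreover, for $k\ge2$,
\[
\|V_z-1\|_k\ll Q^{-c}(\log z)^{O_k(1)}.
\]
\end{lemma}
\begin{proof}
Since $\|H_z(\xi)\|_k\ll|\widehat W(t)|^2(\log N)^{O_k(1)}$, extending the integral $V_z$ to all real $t$ changes it negligibly. We make this extension. The function $BF_z$ is the Mellin transform, on $(\mathbb Z/q)^\times\times\mathbb R_{>0}$, of
\[
(u,x)\longmapsto\sum_{n\ z\text{-smooth}}f(n)e(h(nu)/q)W(nx).
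\]
Apply Plancherel's theorem, expand the square, and extract the common divisor $n_0$ of the two summation variables. If $n_0$ is $z$-smooth with probability proportional to $1/n_0$, and $u$ is a uniform unit, then $n_0u$ is uniform modulo $q$. Hence
\begin{gather*}
V_z=\sum_{\substack{(a,b)=1\\a,b\ z\text{-smooth}}}f(a)\overline{f(b)}R(a,b),\\
R(a,b)=\avg_{u\bmod q}e\Bigl(\frac{h(au)-h(bu)}q\Bigr)\int_0^\infty W(ax)\overline{W(bx)}\,dx.
\end{gather*}
The conditional variance has the same expansion with $z=y$, and with $R$ replaced by
\[
R_N(a,b)=\frac1N\sum_{n\le N/\max\{a,b\}}e\bigl(g(an)-g(bn)\bigr).
\]
Both coefficients are at most $1/\max\{a,b\}$ in modulus. Splitting $n$ into classes modulo $q$ gives $R_N-R\ll Q/N$. We use the latter bound when $a,b\le N^{1/4}$. For the other terms we use Rankin's estimate
\begin{equation}\label{rankin}
\sum_{\substack{b>N^{1/4}\\b\ y\text{-smooth}}}\frac1b\ll e^{-\ell^2/4}\log N.
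\end{equation}
Orthogonality and Lemma~\ref{hyp} now give the first assertion.

For the second, note that $R(1,1)=1$. It is enough to show that
\begin{equation}\label{corr}
\sum_{a<b,\ (a,b)=1}|bR(a,b)|^2\ll bQ^{-c}
\end{equation}
for every $b$. Indeed this gives $\|V_z-1\|_2^2\ll Q^{-c}\log z$, and Lemma~\ref{hyp} applies.

If $T\ge\sqrt Q$, then \eqref{corr} follows from van der Corput's bound $bR(a,b)\ll\min\{1,(T(1-a/b))^{-1/d}\}$. Otherwise $q\ge\sqrt Q$. By \eqref{hua}, we have $bR(a,b)\ll q^{-1/(2d)}$ unless $\gcd(q,b^D-a^D)>\sqrt q$. In that event $b>q^{1/(2D)}$, and $a$ lies in one of $O(q^\eps)$ classes modulo a divisor of $q$ exceeding $\sqrt q$. There are $O(q^{2\eps}(b/\sqrt q+1))=O(bq^{-c})$ such $a$.
\end{proof}

\section{Estimates on the large primes}\label{sec:large}

In this section ``rough'' means $y$-rough. Fix a smooth function $\omega_0\colon\mathbb R\to[0,1]$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Put $\omega(m)=\omega_0(\log m/\log N)$. For a bounded function $G$ on $\Xi$, define
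\[
\alpha_m=\frac{\omega(m)}{\sqrt m}\int_\Xi G(\xi)\xi(m)\,d\xi,\qquad
Z(G)=\sum_{m\text{ rough}}\alpha_mf(m),\qquad v(G)=\sum_{m\text{ rough}}|\alpha_m|^2.
\]
The main example is the $\F_y$-measurable function $G_y=N^{-it}BF_y$.

\begin{lemma}[Approximation]\label{approx}
Both $S_N-Z(G_y)$ and $v(G_y)-V_y$ are negligible.
\end{lemma}
\begin{proof}
If $n$ has rough part $m$, the coefficient of $f(n)$ in $Z(G_y)$ is
\[
N^{-1/2}\omega(m)e(h(n)/q)W_U(n/N),\qquad W_U(x)=\frac1{2\pi}\int_{-U}^U\widehat W(t)x^{-1/2+it}dt.
\]
Two integrations by parts give $\widehat W(t)=e(\phi(1))/(\frac12-it)+O(T^2/(1+t^2))$. By the truncated Perron formula,
\[
\sqrt x\,|W_U(x)-W(x)|\ll\min\{1,(U|\log x|)^{-1}\}+T^2/U.
\]
An integer $n\le N$ with $\omega(m)\ne1$ is either at most $N^{3/4}$ or has $y$-smooth part exceeding $N^{1/4}$. So by \eqref{rankin},
\[
\|S_N-Z(G_y)\|_2^2\ll e^{-\ell^2/4}\log N+U^{-1}+T^4U^{-2}\log N.
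\]
Lemma~\ref{hyp} with $z=N^2$ gives the first claim. Since $v(G_y)=\E[|Z(G_y)|^2\mid\F_y]$, the second follows from Lemma~\ref{small}.
\end{proof}

\begin{lemma}[Conditional moments]\label{cond}
Let $G$ be deterministic, and put $\mathcal V=\int|G|^2/\log y$ and $\lambda=\sup|G|^2/\log^2y$. Then $v(G)\ll\mathcal V$, and for fixed integers $k,k'\ge0$ with $k+k'\ge1$,
\[
\E\,Z(G)^k\overline{Z(G)}^{k'}=\one_{k=k'}k!\,v(G)^k+O\bigl(\ell^{O(1)}\lambda^{1/2}\mathcal V^{(k+k'-1)/2}\bigr).
\]
\end{lemma}
\begin{proof}
\step{Large sieve.} Let $x,x'$ run over the rough integers in $(y,N^2]$. Then
\begin{equation}\label{ls}
\int_\Xi\Bigl|\sum_x\frac{\gamma_x\xi(x)}{\sqrt x}\Bigr|^2d\xi\ll\frac1{\log y}\sum_x|\gamma_x|^2.
\end{equation}
Indeed, by orthogonality of characters and Gallagher's lemma \cite[Theorem 1]{Gal}, the left side is
\[
\ll\varphi(q)U^2\sum_{u\bmod q}\int_0^\infty\Bigl|\sum_{\substack{X<x\le Xe^{1/U}\\x\equiv u\ (q)}}\frac{\gamma_x}{\sqrt x}\Bigr|^2\frac{dX}X.
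\]
The upper bound sieve shows that the inner sum has $O(X/(U\varphi(q)\log y))$ terms, and Cauchy--Schwarz gives \eqref{ls}.

We draw two consequences, for any rough $n$:
\begin{equation}\label{op}
\sum_x|\alpha_{nx}|^2\ll\frac{\mathcal V}n,\qquad
\sum_{x'}\Bigl|\sum_x\alpha_{nxx'}\gamma_x\Bigr|^2\ll\frac\lambda n\sum_x|\gamma_x|^2.
\end{equation}
The first is the dual of \eqref{ls}, and it includes $v(G)\ll\mathcal V$. For the second, consider the associated bilinear form, separate the variables in $\omega(nxx')$ by Fourier inversion of $\omega_0$, and apply \eqref{ls} to both factors. Note also that $\sum1/n\ll\ell^2$, summed over rough $n\le N^2$.

\step{Matrices.} The moment vanishes if $kk'=0$. Otherwise it is the sum of $\prod\alpha_{m_i}\prod\overline{\alpha_{m'_j}}$ over the solutions of $m_1\cdots m_k=m'_1\cdots m'_{k'}$. Each solution is given by the row and column products of a $k\times k'$ matrix of rough integers. The matrix is unique if the common product is squarefree. Since $|\alpha_m|\le m^{-1/2}\int|G|$, summing over all matrices instead causes an error
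\[
\ll\ell^{O(1)}y^{-1}\Bigl(\int|G|\Bigr)^{k+k'}.
\]
This is acceptable, because $\int|G|\ll qU\log y\cdot\min\{\lambda,\mathcal V\}^{1/2}$.

\step{Graphs.} Group the matrices by the bipartite graph whose vertices are the rows and columns and whose edges are the entries exceeding $1$. Each vertex carries a function of its edge variables, namely $\alpha$ or $\bar\alpha$ evaluated at their product. Graphs with an isolated vertex contribute nothing, as $\alpha_1=0$. The perfect matchings give the main term.

Any other graph has a vertex with two edges $x,x'$. By the first bound in \eqref{op}, each vertex function has squared $\ell^2$ norm $O(\ell^{O(1)}\mathcal V)$. Merge the two endpoints of $x$ by summing the product of their functions over $x$. By the second bound in \eqref{op}, the merged function has squared norm $O(\ell^{O(1)}\lambda\mathcal V)$. Every remaining variable occurs in exactly two functions. Repeated use of Cauchy--Schwarz therefore bounds the sum by the product of the norms, as required.
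\end{proof}

\begin{coro}[Conditional limit theorem]\label{cclt}
Let $\sigma^2\gg\ell^{-1/2}$ be deterministic, and suppose that $V_y/\sigma^2$ is tight. Suppose that for each $\eps>0$ there is an $\F_y$-measurable set $\mathcal S\subset\Xi$ with
\[
\sup_{\mathcal S}H_y\ll e^{-\ell^{1/11}}\log y,\qquad
\limsup_{N\to\infty}\PP\Bigl(\int_{\Xi\setminus\mathcal S}H_y>\eps\sigma^2\Bigr)\le\eps.
\]
Then $\E\Psi(S_N/\sigma)=\E\Psi(\sqrt{V_y}\mathcal Z/\sigma)+o(1)$ for every bounded Lipschitz $\Psi$, where $\mathcal Z$ is independent of $f$.
\end{coro}
\begin{proof}
Condition on $\F_y$. When $V_y/\sigma^2$ is bounded, Lemma~\ref{cond} and the method of moments show that $Z(G_y\one_{\mathcal S})/\sigma$ is asymptotically Gaussian with variance $v(G_y\one_{\mathcal S})/\sigma^2$. The remaining part of $Z(G_y)$ has conditional variance $O(\int_{\Xi\setminus\mathcal S}H_y)$. Removing it changes $v(G_y)^{1/2}$ by at most the square root of that variance. Now use Lemma~\ref{approx}, and let $\eps\to0$.
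\end{proof}

\section{Estimates on the Euler products}\label{sec:euler}

For an integer $J\ge1$, put $z_j=y^{e^{j-J}}$ for $0\le j\le J$, so that $z_J=y$. We always choose $J$ so that $q\le(\log z_0)^K$ for a fixed $K$, and so that $z_0$ is large in terms of $K$ and $s$. From now on a subscript $j$ on $H,V,\Lambda,\F$ stands for $z_j$. Define
\[
X_j(\xi)=\sum_{z_{j-1}<p\le z_j}\log\frac{1-1/p}{|1-f(p)\xi(p)/\sqrt p|^2},\qquad
L_j=e^{X_1+\dots+X_j}.
\]
Then $H_j=H_0L_j$ and $\E e^{X_j}=1$. The fields $H_0,X_1,\dots,X_J$ are independent, and the law of $X_j(\xi)$ does not depend on $\xi$.

Correlations are measured by $\rho_j(\xi)=\operatorname{Re}\sum_{z_{j-1}<p\le z_j}\xi(p)/p$. Let $2\le U'\le\exp((\log z_0)^{1/3})$. For $|t|\le U'$, the Siegel--Walfisz theorem and partial summation give
\[
\rho_j(\xi)=\one_{\chi=\chi_0}\int_{\log z_{j-1}}^{\log z_j}\frac{\cos tu}u\,du+O\bigl(e^{-(\log z_j)^{2/5}}\bigr).
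\]
The integral is $O(\min\{1,1/(|t|\log z_j)\})$. Hence
\begin{equation}\label{sw}
\sum_\chi\int_{-U'}^{U'}\bigl(|\rho_j(\xi)|+z_{j-1}^{-1/2}\bigr)dt\ll\frac{\log(U'\log z_j)}{\log z_j}.
\end{equation}

\subsection{High moments}

\begin{lemma}\label{high}
Let $s\ge2$ be an integer, and suppose that $2U\le\exp((\log z_0)^{1/3})$. Then
\begin{enumerate}
\item $\E\Lambda_j^s\ll(\log N)^{(s-1)^2}Q^{-\kappa+\eps}$;
\item $\|V_j-V_{j-1}\|_s\ll\ell\,\|\Lambda_{j-1}\|_s^{1/2}\|V_{j-1}\|_s^{1/2}$;
\item $\E V_J^s\gg e^{J(s^2-s)}(qT_1\log y)^{1-s}\mu(|t|\le T_1)^s$ for $1\le T_1\le U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\tau_s$ be the $s$-fold divisor function. By orthogonality and Rankin's trick, $\E|F_z|^{2s}\ll(\log z)^{s^2}$ and
\[
\E|\partial_tF_z^s|^2\le\sum_{n\ z\text{-smooth}}\frac{\tau_s(n)^2\log^2n}n\ll(\log z)^{s^2+2}.
\]
Since $\sup|BF_z|^{2s}\le\sum_\chi\int_{\mathbb R}\bigl|\partial_t|BF_z|^{2s}\bigr|dt$, Cauchy--Schwarz and Lemma~\ref{mellin} give
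\[
\E\sup|BF_z|^{2s}\ll(\log z)^{s^2+1}Q^{-\kappa+\eps}.
\]
Divide by $(\log z)^{2s}$.

(2) The Fourier series of the Poisson kernel gives
\[
e^{X_j(\xi)}=\sum_{(a,b)=1}\frac{f(a)\xi(a)\overline{f(b)\xi(b)}}{\sqrt{ab}},
\]
where $a,b$ are composed of primes in $(z_{j-1},z_j]$. Apply Lemma~\ref{hyp} to $V_j-V_{j-1}=\int H_{j-1}(e^{X_j}-1)$, conditionally on $\F_{j-1}$. The square of the conditional $L^s$ norm is at most
\[
\iint H_{j-1}(\xi)H_{j-1}(\xi')\Bigl(\exp\bigl(8(s-1)\rho_j(\xi\bar\xi')+O(1/z_{j-1})\bigr)-1\Bigr)d\xi\,d\xi'.
\]
By \eqref{sw} this is $O(\ell^2\Lambda_{j-1}V_{j-1})$. Cauchy--Schwarz gives (2).

(3) Split $\{|t|\le T_1\}$ into $O(qT_1\log y)$ intervals $I$ of length at most $1/\log y$, each with $\chi$ fixed. For $\xi_1,\dots,\xi_s\in I$,
\[
\E\prod_iL_J(\xi_i)\asymp\exp\Bigl(\sum_{i\ne i'}\sum_{z_0<p\le y}\frac{\cos((t_i-t_{i'})\log p)}p\Bigr)\asymp e^{J(s^2-s)}.
\]
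Expanding the $s$-th power, we obtain
\[
\E\Bigl(\int_IH_J\Bigr)^s\gg e^{J(s^2-s)}\E\Bigl(\int_IH_0\Bigr)^s\ge e^{J(s^2-s)}\mu(I)^s.
\]
Since $V_J^s\ge\sum_I(\int_IH_J)^s$, H\"older's inequality gives (3).
\end{proof}

\subsection{Barriers}

We first compare $X_j$ with a Gaussian. Its summands are independent and of size $O(p^{-1/2})$. It has mean $-1+O(e^{-j})$, variance $2+O(e^{-j})$, and bounded exponential moments. The covariance of $X_j(\xi)$ and $X_j(\xi')$ is $2\rho_j(\xi\bar\xi')+O(1/z_{j-1})$.

Suppose that $\psi_1,\psi_2$ and their first three derivatives are $O(e^{2|x|})$. Replace the pairs of summands, one prime at a time, by Gaussian pairs with the same mean and covariance. By Taylor's formula, $\E\psi_1(X_j(\xi))\psi_2(X_j(\xi'))$ changes by $O(\sum_pp^{-3/2})=O(z_{j-1}^{-1/2})$. For a Gaussian pair $Y,Y'$ one has the standard bound
\[
|\operatorname{Cov}(\psi_1(Y),\psi_2(Y'))|\le|\operatorname{Cov}(Y,Y')|\,\|\psi_1'(Y)\|_2\|\psi_2'(Y')\|_2.
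\]
Therefore
\begin{gather}
\E\psi_1(X_j(\xi))=\E\psi_1(\mathcal N(-1,2))+O(e^{-j}),\label{g1}\\
\operatorname{Cov}\bigl(\psi_1(X_j(\xi)),\psi_2(X_j(\xi'))\bigr)\ll|\rho_j(\xi\bar\xi')|+z_{j-1}^{-1/2}.\label{g2}
\end{gather}

Put $\Sigma_j=\sum_{i\le j}(X_i-1)$, so that $L_j=e^{j+\Sigma_j}$. For $a\ge1$, let $\G_j^\pm(\xi,a)$ be the event that $\Sigma_i(\xi)\le a\pm i^{1/10}$ for all $i\le j$. Let $\mathcal A(a)$ be the event that $\G_J^+(\xi,a+2\log(1+|t|/T))$ holds for all $\xi\in\Xi$. Finally, write
\[
p_j(a)=\E\bigl[L_j(\xi)\one_{\G_j^+(\xi,a)}\bigr],\qquad
\Phi_j(x)=\erf\Bigl(\frac x{2\sqrt{J+1-j}}\Bigr),\qquad\varrho=a^{-4/5}+J^{-3/10}.
\]
Note that $\Phi_0(a)\asymp\min\{1,a/\sqrt J\}$.

\begin{lemma}[Barrier estimates]\label{bar}
The following hold with absolute implied constants.
\begin{enumerate}
\item $p_j(a)\ll(a+j^{1/10})/\sqrt j$ for $1\le j\le J$, and $p_J(a)\le(1+O(\varrho))\Phi_0(a)$.
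\item Let $0\le\nu(\xi)\le\delta$ be deterministic, supported on $|t|\le\frac12\exp((\log z_0)^{1/3})$, with $\int\nu=m>0$. For $0<\eps<1$,
\[
\PP\Bigl(\int\nu L_J\one_{\G_J^-(\xi,a)}<(1-\eps)m\Phi_0(a)\Bigr)\ll\frac\varrho\eps+\frac{\delta ae^a}{\eps^2m\sqrt{\log z_0}}.
\]
\item The event $\mathcal A(a)$ fails with probability $O(Qe^{-a}\log z_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $\xi$, let $\widetilde\PP$ be the measure with density $L_J(\xi)$. Under it the $X_j$ remain independent. Put $w_j=(J+1-j)^{-1/2}$. The first three derivatives of $\Phi_j$ are $O(w_j)$, and $\E\Phi_j(x-\mathcal N(0,2))=\Phi_{j-1}(x)$. Weighting $\mathcal N(-1,2)$ by its exponential gives $\mathcal N(1,2)$. We apply \eqref{g1} to the function
\[
X\mapsto e^X\bigl(\Phi_j(x+1-X)-\Phi_j(x)\bigr)/w_j.
\]
For $Y_j=a+\gamma j^{1/10}-\Sigma_j$ with $|\gamma|\le2$, this yields
\begin{equation}\label{drift}
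\widetilde\E[\Phi_j(Y_j)\mid\F_{j-1}]=\Phi_{j-1}(Y_{j-1})+O(w_jj^{-9/10}).
\end{equation}

\step{Proof of (1).} Take $\gamma=2$, and stop the process $\Phi_j(Y_j)$ at the first failure of $\G_j^+$. If this happens at step $j$, then $Y_j\ge j^{1/10}-X_j$, and so $\Phi_j(Y_j)\ge-w_j(X_j-j^{1/10})_+$. The expectations of these negative parts sum to $O(\sum_jw_je^{-j^{1/10}})=O(J^{-1/2})$. If there is no failure, then $Y_J\ge J^{1/10}$. Summing \eqref{drift} gives
\[
\erf(J^{1/10}/2)\,p_J(a)\le\Phi_0(a)+O(J^{-1/2}+\mathcal E),\qquad
\mathcal E=\sum_{j\le J}w_jj^{-9/10}p_{j-1}(a).
\]
The trivial bound $p_{j-1}\le1$ gives $p_J(a)\ll(a+J^{1/10})/\sqrt J$. The same argument applies to the first $j$ steps, which proves the first claim. Inserting this bound into $\mathcal E$, and splitting at $j=J/2$, gives
\begin{equation}\label{E}
\mathcal E\ll\frac{\min\{a^{1/5},J^{1/10}\}}{\sqrt J}+J^{-2/5}\min\Bigl\{1,\frac{a+J^{1/10}}{\sqrt J}\Bigr\}\ll\varrho\,\Phi_0(a).
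\end{equation}
This proves the second claim.

\step{Proof of (2).} Take $\gamma=-1$, and put
\[
D_j=\int\nu L_j\one_{\G_j^-}\Phi_j(Y_j),\qquad D_j'=\int\nu L_j\one_{\G_{j-1}^-}\Phi_j(Y_j).
\]
We have $D_j\ge D_j'$, because $\Phi_j(Y_j)<0$ at a first failure. Also $D_0=m\Phi_0(a)$, and $D_J$ is at most the integral in (2). By \eqref{drift} and \eqref{E},
\[
D_J\ge m\Phi_0(a)+\mathcal M-\mathcal R,\qquad
\mathcal M=\sum_j\bigl(D_j'-\E[D_j'\mid\F_{j-1}]\bigr),\qquad\E|\mathcal R|\ll m\varrho\,\Phi_0(a).
\]
Let $K_j=\nu L_{j-1}(1+Y_{j-1})\one_{\G_{j-1}^-}$. Since $|\Phi_j(x)|\le w_j|x|$, \eqref{g2} bounds the conditional variance of $D_j'$ by a constant times
\[
w_j^2\iint K_j(\xi)K_j(\xi')\bigl(|\rho_j(\xi\bar\xi')|+z_{j-1}^{-1/2}\bigr)d\xi\,d\xi'.
\]
We have $L_{j-1}=\exp(j-1+a-(j-1)^{1/10}-Y_{j-1})$, with $Y_{j-1}\ge0$ on the support of $K_j$. Hence $K_j\ll\delta e^{a+j-j^{1/10}}$. Moreover $\E\int K_j\le m\widetilde\E(1+|Y_{j-1}|)\ll m(a+j)$. The right side of \eqref{sw} is $O(je^{-j}/\sqrt{\log z_0})$. Thus
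\[
\E\mathcal M^2\ll\frac{m\delta e^a}{\sqrt{\log z_0}}\sum_jw_j^2j(a+j)e^{-j^{1/10}}\ll\frac{m\delta ae^a}{J\sqrt{\log z_0}}.
\]
As $\Phi_0(a)^2\gg1/J$, the inequalities of Markov and Chebyshev give (2).

\step{Proof of (3).} On a unit interval $I$ with $\chi$ fixed, we have $\sup_IL_j\le\int_I(L_j+|\partial_tL_j|)dt$. As in Lemma~\ref{high}(1), this gives $\E\sup_IL_j\ll\log z_j=e^j\log z_0$. So a failure at step $j$ somewhere in $I$ has probability
\[
\ll e^{-a-j^{1/10}}(1+|t|/T)^{-2}\log z_0\qquad(t\in I).
\]
Sum over $j$, $I$ and $\chi$.
\end{proof}

By concavity, $\Phi_0(a')\le(a'/a)\Phi_0(a)$ for $a'\ge a$. Combining this with Lemma~\ref{bar}(1) and \eqref{tail}, we obtain, for $\lambda\ge2$,
\begin{equation}\label{upper}
\E[\one_{\mathcal A(a)}V_y]\le(1+O(\varrho))\Phi_0(a),\qquad
\E\Bigl[\one_{\mathcal A(a)}\int_{|t|>\lambda T}H_y\Bigr]\ll\Phi_0(a)\frac{\log\lambda}\lambda.
\end{equation}

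\section{Conclusion of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:size}]
By \eqref{minor} we may assume that $Q\le(\log N)^A$. Choose $J$ so that $\log z_0\asymp(\log N)^\eta$, where $\eta>0$ is small in terms of $d,s,\eps$. We may assume that $c\le1/(4d)\le\kappa/(2s)$.

\step{Upper bounds.} Lemma~\ref{small} gives $\|V_0-1\|_s\ll\Delta^c$. Lemma~\ref{high}(1), with a smaller value of $\eps$, gives $\ell^C\|\Lambda_j\|_s\ll\Delta^{\kappa/s}$ for every fixed $C$. Let $M=\max_j\|V_j\|_s$. Summing Lemma~\ref{high}(2) over at most $\ell$ steps, we find
\[
\|V_j-V_0\|_s\ll(\Delta^{\kappa/s}M)^{1/2},\qquad\text{and hence}\qquad M\ll1+\Delta^{\kappa/s}.
\]
Apply Lemma~\ref{cond} to $G_y$, conditionally on $\F_y$. Here $\mathcal V\asymp V_y$ and $\lambda\asymp\Lambda_y$. By Lemma~\ref{approx} and H\"older's inequality,
\[
\E|S_N|^{2s}=s!\,\E V_y^s+O\bigl(\Delta^{\kappa/(2s)}M^{s-1/2}+Q^{-1}\bigr).
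\]
This is $O(1+\Delta^\kappa)$, which is the upper bound in Theorem~\ref{thm:size}. If $\Delta\le1$, then $\|V_y-1\|_s\ll\Delta^c$, and \eqref{goal} follows.

\step{Lower bounds.} Jensen's inequality and Lemma~\ref{small} give $\E|S_N|^{2s}\gg\E V_y^s$. By Lemma~\ref{high}(3),
\[
\E|S_N|^{2s}\gg(\log N)^{(s-1)^2-\eps}(qT_1)^{1-s}\mu(|t|\le T_1)^s.
\]
Taking $T_1$ to be a large constant multiple of $T$, and using \eqref{tail}, gives the general lower bound.

For $g(n)=\tau(n/N)^d$, every $q\le\tau+1$ has $\|qg\|_{C^\infty[N]}=q\tau$. So the minimiser is $q=1$, and $Q=\tau+1$. With $\zeta=(\frac12-it)/d$,
\[
\widehat W(t)=\frac{\tau^{-\zeta}}d\int_0^\tau e(u)u^{\zeta-1}du.
\]
As $\tau\to\infty$, the integral tends to $\Gamma(\zeta)(-2\pi i)^{-\zeta}\ne0$, uniformly for $|t|\le1$. Hence $\mu(|t|\le1)\gg Q^{-1/d}$ for large $\tau$. The choice $T_1=1$ then gives the lower bound with $Q^{-s/d}$. Together with the general lower bound, which also covers bounded $\tau$, this completes Theorem~\ref{thm:size}.

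Finally, if $\tau=(\log N)^{\theta'}$ with $0<\theta'<\theta$, the moment tends to infinity. So $\theta$ cannot be lowered in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(1)]
Passing to subsequences, we may assume that $\log Q/\ell$ either tends to infinity or is bounded.

In the first case $\sigma_N\to1$, and $\E|S_N|^{2s}\to s!$ for all integers $s\ge1$ by \eqref{minor}. For $k>k'$,
\[
|\E S_N^k\overline{S_N}^{k'}|\le N^{-(k+k')/2}\sum_{n\le N^{k'}}\tau_k(n)^2\longrightarrow0.
\]
The method of moments gives the limit law, and $\E|S_N|^2=1$ gives the convergence of the low moments.

Now suppose that $Q\le(\log N)^A$, and fix a small $\eps>0$. In this proof the constants in $O(\eps)$ are independent of $\eps$. Choose $\log z_0\asymp Q^\eta$, with $\eta<\eps$ small in terms of $\eps,d,A$. Then $(1-\eps)\ell\le J\le\ell$. Consequently $\Phi_0(a)=(1+O(\eps))\sigma_N^2$ for both values $a_\pm=(1\pm2\eps)\log Q$.

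\step{Step 1 (upper barrier).} By Lemma~\ref{bar}(3), the event $\mathcal A=\mathcal A(a_+)$ has probability $1-o(1)$. By \eqref{upper},
\begin{equation}\label{up}
\E[\one_{\mathcal A}V_y]\le(1+O(\eps))\sigma_N^2.
\end{equation}

\step{Step 2 (removing the peaks).} Let $\Xi_1$ be the set of $\xi$ with $|t|\le Q^2$ and $H_0(\xi)\le Q^{-1+\eps}$. By Lemma~\ref{mellin},
\[
\E\int H_0\one_{H_0>Q^{-1+\eps}}\le Q^{(1-\eps)(s_1-1)}\int\E H_0^{s_1}\ll Q^{-\eps(s_1-1)/2}(\log z_0)^4,
\]
which tends to zero for small $\eta$. Lemma~\ref{small} gives $V_0\to1$ in probability. Using also \eqref{tail}, we conclude that $\int_{\Xi_1}H_0\to1$ in probability.

\step{Step 3 (lower barrier).} Let $\mathcal S$ be the set of $\xi\in\Xi_1$ for which $\G_J^-(\xi,a_-)$ holds. Apply Lemma~\ref{bar}(2), conditionally on $\F_{z_0}$, with $\nu=H_0\one_{\Xi_1}$ and $\delta=Q^{-1+\eps}$. Since $\delta a_-e^{a_-}\to0$, with probability $1-o(1)$ we have
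\[
\int_{\mathcal S}H_y\ge(1-O(\eps))\sigma_N^2.
\]
Compare this with \eqref{up}. By Markov's inequality, outside an event of probability $O(\sqrt\eps)$,
\[
|V_y-\sigma_N^2|\le\sqrt\eps\,\sigma_N^2,\qquad\int_{\Xi\setminus\mathcal S}H_y\le\sqrt\eps\,\sigma_N^2.
\]
On $\mathcal S$ we have $H_y\le\delta e^{a_-+J-J^{1/10}}\le e^{-J^{1/10}}\log y$. Since $\eps$ is arbitrary, $V_y/\sigma_N^2\to1$ in probability, and Corollary~\ref{cclt} gives $S_N/\sigma_N\to\mathcal Z$.

\step{Step 4 (low moments).} For $\lambda\ge2$, the event $\mathcal A(a_++\log\lambda)$ belongs to $\F_y$ and fails with probability $O(1/\lambda)$. By \eqref{upper} and Lemma~\ref{small}, the expectation of $|S_N|^2$ on this event is $O(\sigma_N^2\log\lambda)$. Hence $\PP(|S_N|^2>\lambda\sigma_N^2)\ll(\log\lambda)/\lambda$. So $|S_N/\sigma_N|^{2s}$ is uniformly integrable for $0<s<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(2)]
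Here constants may depend on the bound for $Q$. We take $\log z_0$ within a factor $e$ of a large constant, so that $J\sim\ell$.

\step{Step 1 (a Gaussian mixture).} Use Lemma~\ref{bar}(3) and \eqref{upper} with a large constant $a$. They show that $\sqrt\ell\,V_y$ is tight, and hence so is $\ell^{1/4}S_N$. They also show that
\begin{equation}\label{tight}
\lim_{T_1\to\infty}\limsup_{N\to\infty}\PP\Bigl(\sqrt\ell\int_{|t|>T_1}H_y>\eps\Bigr)=0\qquad\text{for every }\eps>0.
\end{equation}
Let $\mathcal S=\{\xi:\Sigma_J(\xi)\le-J^{1/10}\}$. As $H_0$ is bounded, $H_y\ll e^{-J^{1/10}}\log y$ on $\mathcal S$. Fix $a'$. If $\G_J^+(\xi,a')$ holds and $\xi\notin\mathcal S$, then $\Sigma_J$ lies in a fixed interval of length $O(J^{1/10})$. Apply the Berry--Esseen theorem under $\widetilde\PP$ to the second half of the steps. The $\widetilde\PP$-probability of this event is then
\[
\ll p_{\lfloor J/2\rfloor}(a')J^{-2/5}\ll J^{-4/5}.
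\]
Together with Lemma~\ref{bar}(3) and \eqref{tight}, this shows that $\sqrt\ell\int_{\Xi\setminus\mathcal S}H_y\to0$ in probability. Pass to a subsequence on which $q$ is constant and $\sqrt\ell\,V_y$ converges in law to some $V_\infty$. By Corollary~\ref{cclt}, $\ell^{1/4}S_N\to\sqrt{V_\infty}\mathcal Z$ in law.

\step{Step 2 ($V_\infty$ is not identically zero).} By \eqref{tail} there is a point $\xi_0$ with $|t_0|\ll1$ and $\E|B(\xi_0)|^2\gg1$. Both $B$ and $\partial_tB$ are bounded. So there is a deterministic interval $I$ about $\xi_0$, of length $\asymp1$, on which $|B|\gg1$ with probability $\gg1$. None of this depends on $z_0$. Apply Lemma~\ref{bar}(2) with $\nu=\one_I$ and $\eps=1/2$, choosing first $a$ and then $z_0$ large. With probability at least $1/2$, independently of $B$, we get $\int_IL_J\gg\ell^{-1/2}$. Since $|F_{z_0}|\gg_{z_0}1$, it follows that $\PP(V_\infty>0)>0$.

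\step{Step 3 ($V_\infty$ is not constant).} Suppose that $S_N/\sigma_N\to\mathcal Z$ for some $\sigma_N>0$. Then $\sqrt{V_\infty}\mathcal Z$ has the law of a positive multiple of $\mathcal Z$. By uniqueness of Laplace transforms, $\sqrt\ell\,V_y$ tends in probability to a positive constant.

By \eqref{tight}, choose $T_1$ so that $\int_{|t|>T_1}H_y\le10^{-5}V_y$ with probability at least $1/2$ for large $N$. Fix distinct primes $p\equiv p'\equiv1\pmod q$ with $|\log(p/p')|\le1/T_1$. Let $H^\flat$ be $H_y$ with the factors at $p$ and $p'$ removed. These factors are Poisson kernels lying between $1/6$ and $6$.

Averaging $V_y\overline{f(p)}f(p')$ over $f(p)$ and $f(p')$ gives $(pp')^{-1/2}\int H^\flat(\xi)(p/p')^{it}d\xi$. Varying these two values changes $V_y$ by a bounded factor, and $\sqrt\ell\,V_y$ tends to a constant. So this average is $o(\ell^{-1/2})$ in probability. On the other hand, with probability at least $1/2$,
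\[
\operatorname{Re}\int H^\flat(\xi)(p/p')^{it}d\xi\ge\frac{\cos1}{36}\int_{|t|\le T_1}H_y-36\int_{|t|>T_1}H_y\ge\frac{V_y}{100}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For fixed $g$, the conductor $Q_N$ is non-decreasing in $N$. It is bounded exactly when $\beta_1,\dots,\beta_d$ are all rational. So (1) follows from Theorem~\ref{thm:clt}.

By the same theorem, $S_N\to\mathcal Z$ if and only if $(\log Q)^2/\ell\to\infty$. By \eqref{minor} and the lower bound in Theorem~\ref{thm:size}, all the moments tend to $s!$ if and only if $\log Q/\ell\to\infty$. It remains to show, for $k=1,2$, that $(\log Q)^k/\ell\to\infty$ if and only if, for every $\eps>0$,
\begin{equation}\label{dio}
\|q\beta\|\ge\exp\bigl(-\exp(\eps\log^kq)\bigr)\qquad\text{for all large }q.
\end{equation}
Suppose that \eqref{dio} fails for some $\eps$ and infinitely many $q$. For these $q$ take $N=\lfloor\exp(d^{-1}\exp(\eps\log^kq))\rfloor$. Then $Q\le q+1$ and $\ell\sim\eps\log^kq$, so the ratio does not tend to infinity.

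Conversely, \eqref{dio} forces $\|q\beta\|>0$ for all $q$. The minimising $q$ satisfies $q\le Q$ and $\|q\beta\|\le Q/N$. Hence
\[
\log N\le\log Q+\exp(\eps\log^kQ)+O_{g,\eps}(1).
\]
Thus $Q\to\infty$ and $\ell\le\eps\log^kQ+O(1)$ for every $\eps>0$, as required.
\end{proof}

\end{document}
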